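\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\cutrk}{\mathrm{cutrk}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}

\title{On First-Order Obstructions to Bounded Clique-Width}
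\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Pilipczuk and Toru\'nczyk conjectured in [Stable graphs of bounded twin-width. LICS, 2022] that every graph class of unbounded clique-width first-order transduces a subdivision of every wall. We disprove this conjecture. We construct graphs $G_n$ with $(n+1)3^n$ vertices and rank-width at least $n/13$ such that every weakly sparse class that can be transduced from $\{G_n\colon n\geq 1\}$ has bounded tree-width.

The construction resembles the twisted chain graphs of Kwon, Pilipczuk and Siebertz, with two hierarchies in place of two linear orders. The resulting class admits low rank-width colorings and has bounded twin-width. As a consequence, we show that all monadically stable classes that can be transduced from it have bounded clique-width.
\end{abstract}

\section{Introduction and main results}

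Large tree-width always has the same cause. By the grid theorem of Robertson and Seymour~\cite{RS86}, a class of graphs has unbounded tree-width exactly when its members contain subdivisions of all walls as subgraphs. For dense graphs, the role of tree-width is played by clique-width, or equivalently by rank-width~\cite{OS06}. Here subgraphs are the wrong notion of containment, since complete graphs have rank-width at most~$1$ and contain everything.

Logic provides a replacement. A \emph{transduction} colors the vertices of a graph with a bounded number of colors, defines a new edge relation by a fixed formula, and passes to an induced subgraph. Courcelle and Oum~\cite{CO07} proved that every class of unbounded clique-width transduces all grids, if the formula is taken from monadic second-order logic (MSO) with a parity predicate. Their work was motivated by the conjecture of Seese~\cite{Seese91} that classes with a decidable MSO theory have bounded clique-width; see also~\cite{DS22}.

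The structure theory of dense graphs that has grown around twin-width~\cite{BKTW22} and interpretations of sparse classes~\cite{GKN20} is based on the weaker \emph{first-order} transductions. From now on, transductions are first-order unless stated otherwise. A class is \emph{weakly sparse} if it excludes some biclique $K_{s,s}$ as a subgraph. A guiding expectation in this theory is that the complexity of a class can be read off from the weakly sparse classes that it transduces.

\paragraph*{The wall conjecture}
For clique-width, this expectation takes the following form.

\begin{conjecture}[Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT22}]\label{conj:walls}
A class of graphs has unbounded clique-width if and only if it transduces a class that contains a subdivision of every wall.
\end{conjecture}

The implication from right to left holds because transductions preserve bounded clique-width. The other implication would be a first-order grid theorem for dense graphs, and it would imply Seese's conjecture. We show that it is false.

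\begin{theorem}\label{thm:main}
There is a class of graphs $\GGG=\{G_n\colon n\geq 1\}$ with the following properties.
\begin{enumerate}[(1)]
\item The graph $G_n$ has $(n+1)3^n$ vertices, and its rank-width and clique-width are at least $n/13$.
\item Every weakly sparse class that can be transduced from $\GGG$ has bounded tree-width.
\end{enumerate}
\end{theorem}

Subdivided walls have maximum degree at most $3$ and unbounded tree-width, so $\GGG$ is a counterexample to Conjecture~\ref{conj:walls}. The theorem allows transductions to copy vertices.

\paragraph*{Related work}
Conjecture~\ref{conj:walls} belongs to a family of similar statements, and the earlier results on them are positive. Ossona de Mendez, Pilipczuk and Siebertz~\cite{OPS22} proved that every class of unbounded shrub-depth transduces all paths. Boja\'nczyk and Ohlmann~\cite{BO25} proved that every class of bounded clique-width and unbounded linear clique-width transduces subdivisions of all binary trees. Closest to our question is the work of Buffi\`ere, Lin, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{BLN26}. They consider weakly sparse graphs equipped with a tree order, and show that among these structures bounded clique-width is indeed the dense analogue of bounded tree-width.

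Our graphs are also built from a tree and a sparse graph. The difference is that the internal nodes of our tree are not vertices, so a transduction cannot color them. The sparse graph that stays hidden in this way resembles a tree with a path running through each level, a pattern familiar from layered wheels~\cite{ST21}. That first-order logic on trees is sensitive to whether siblings can be told apart goes back to Potthoff~\cite{Pot95}.

\paragraph*{Our contribution}
Our construction has a parallel in the work of Kwon, Pilipczuk and Siebertz~\cite{KPS20} on low rank-width colorings. Their \emph{twisted chain graphs} superimpose two chain graphs that order one vertex set in conflicting ways. The conflict forces large rank-width, and a Ramsey argument shows that every bounded coloring leaves a large homogeneous copy of the construction. Our proof has two similar steps, with hierarchies in place of orders, and uses homogeneity to limit what a formula can define.

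In Section~\ref{sec:twisted} we superimpose a cograph and a matching that follow two conflicting ternary hierarchies. We call the results \emph{twisted cographs}, and we prove that they have large rank-width. The matching edges are subdivided many times. Because of this, twisted cographs admit low rank-width colorings, and a fixed formula can be evaluated locally in subgraphs of rank-width~$1$.

Section~\ref{sec:symmetry} contains our main technical step, which takes the place of the Ramsey argument. A coloring can make the children of a tree node distinguishable in first-order logic. We show that whenever it does, a bounded potential drops somewhere shortly below that node. It follows that from every node one can descend to a leaf while meeting only boundedly many asymmetric nodes and passing under only boundedly many matching edges.

In Section~\ref{sec:sparse} we cut along these branches to decompose any biclique-free graph defined in a twisted cograph. This completes the proof of Theorem~\ref{thm:main}. Finally, in Section~\ref{sec:stable} we show that $\GGG$ has bounded twin-width, and deduce that no monadically stable class witnesses its unbounded clique-width either.

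\section{Preliminaries}\label{sec:prelim}

We consider finite simple graphs, and ranks of matrices are taken over $GF(2)$. For $X\subseteq V(G)$, the \emph{cut-rank} $\cutrk_G(X)$ is the rank of the adjacency matrix between $X$ and $V(G)\setminus X$. It satisfies $\cutrk_G(X\cup Y)\leq\cutrk_G(X)+\cutrk_G(Y)$. The \emph{rank-width} $\rw(G)$ is the least $k$ such that $V(G)$ can be recursively split in two, down to singletons, with all sets that arise having cut-rank at most $k$. Clique-width satisfies $\rw(G)\leq\cw(G)\leq 2^{\rw(G)+1}-1$~\cite{OS06}. A graph is \emph{$K_{s,s}$-free} if it has no subgraph isomorphic to $K_{s,s}$.

\begin{theorem}[Gurski and Wanke~\cite{GW00}]\label{thm:gw}
For all $k$ and $s$, the $K_{s,s}$-free graphs of clique-width at most $k$ have bounded tree-width.
\end{theorem}

Proofs of the next two standard facts can be found in~\cite[Section~5]{KPS20}.

\begin{lemma}\label{lem:balanced}
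For every graph $G$ and every $C\subseteq V(G)$ with $|C|\geq 3$, there is a bipartition $(X,Y)$ of $V(G)$ with $\cutrk_G(X)\leq\rw(G)$ and $|X\cap C|,|Y\cap C|\geq |C|/3$.
\end{lemma}

\begin{lemma}\label{lem:ramsey}
For all $s$ and $d$ there is $s'$ such that every coloring of the edges of $K_{s',s'}$ with $d$ colors contains a monochromatic $K_{s,s}$.
\end{lemma}

A \emph{colored graph} is a graph with unary predicates, called colors, from a fixed finite set. All formulas are first-order. For a formula $\varphi(x,y)$ and a colored graph $G$, let $\varphi(G)$ be the graph on $V(G)$ in which distinct $u,v$ are adjacent when $G\models\varphi(u,v)\vee\varphi(v,u)$.

A \emph{transduction} consists of an integer $c$, a finite set of colors, and formulas $\varphi_{\alpha\beta}(x,y)$ for $\alpha,\beta\in\{1,\ldots,c\}$. To obtain an output on a graph $G$, we color $G$ arbitrarily, choose any vertex set $U\subseteq V(G)\times\{1,\ldots,c\}$, and join distinct $(u,\alpha),(v,\beta)\in U$ when $\varphi_{\alpha\beta}(u,v)\vee\varphi_{\beta\alpha}(v,u)$ holds. A class $\CCC$ \emph{transduces} a class $\DDD$ if, for a single transduction, every graph in $\DDD$ is isomorphic to an output on a graph in $\CCC$. This relation is transitive, and it preserves bounded clique-width~\cite{CE12}.

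The \emph{$q$-type} of a colored graph with a tuple of distinguished vertices is the set of formulas of quantifier rank at most $q$ that the tuple satisfies. The tuple may be empty. For tuples of a fixed length there are finitely many $q$-types. Two colored graphs have the same $(q+1)$-type if and only if the same $q$-types of single vertices occur in them. We refer to~\cite{Lib04} for these facts. The following well-known composition principle is proved by playing the Ehrenfeucht--Fra\"iss\'e game separately on each part.

\begin{lemma}\label{lem:composition}
Consider colored graphs $G$ partitioned into sets $X_1,\ldots,X_m$ so that, for $a\neq b$, the adjacency of $u\in X_a$ and $v\in X_b$ is a fixed function of $a$, $b$ and the colors of $u$ and $v$. For tuples $\bar u_a$ in $X_a$, the $q$-type of $(G,\bar u_1,\ldots,\bar u_m)$ is determined by the $q$-types of the $(G[X_a],\bar u_a)$.
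\end{lemma}

\begin{corollary}\label{cor:cuts}
For every formula $\varphi(x,y)$ and every $k$ there is $k'$ such that, in every colored graph $G$, $\cutrk_G(X)\leq k$ implies $\cutrk_{\varphi(G)}(X)\leq k'$. The number $k'$ depends only on $k$, the set of colors, and the quantifier rank $q$ of $\varphi$.
\end{corollary}
\begin{proof}
The vertices on either side of the cut have at most $2^k$ different neighborhoods on the other side. Record these by new colors. By Lemma~\ref{lem:composition}, the row of $u\in X$ in the cut matrix of $\varphi(G)$ is then determined by the $q$-type of $(G[X],u)$.
\end{proof}

A formula $\psi(x,y)$ is \emph{$r$-local} if its truth value at $(u,v)$ depends only on the colored subgraph induced by the vertices within distance $r$ of $\{u,v\}$, with $u$ and $v$ distinguished. We use Gaifman's locality theorem in the following form.

\begin{theorem}[Gaifman~\cite{Gai82}]\label{thm:gaifman}
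For every formula $\varphi(x,y)$ there are $r,q,m$ such that the following holds in every colored graph $G$.
\begin{enumerate}[(1)]
\item On $G$, the formula $\varphi$ is equivalent to an $r$-local formula of quantifier rank at most $q$.
\item There is a partition of $V(G)$ into at most $m$ classes such that, for $u,v$ at distance more than $2r+1$, the truth value of $\varphi(u,v)$ depends only on the classes of $u$ and $v$.
\end{enumerate}
\end{theorem}

\section{Twisted cographs}\label{sec:twisted}

In this section we define the graphs $G_n$ and prove the first part of Theorem~\ref{thm:main}.

Fix $n\geq 1$. A \emph{node} is a word $t$ of length $|t|\leq n$ over the ordered alphabet $\sL<\sM<\sR$. We view the nodes as a ternary tree, in which $t$ has \emph{depth} $|t|$ and children $t\sL,t\sM,t\sR$. Nodes of depth $n$ are \emph{leaves}, and the others are \emph{internal}. A node is \emph{below} $t$ if it has $t$ as a prefix. Nodes of equal depth are ordered lexicographically. The \emph{center} of $t$ is the leaf $c(t)=t\sM^{n-|t|}$. For $1\leq i\leq n$, the \emph{$i$th row} is
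\[W_i=\{c(t\sL),\,c(t\sR)\colon |t|=i-1\}.\]
It consists of the leaves whose last letter other than $\sM$ is at position $i$. Whenever $t<t'$ are consecutive nodes of depth $i-1$, we call the pair $\{c(t\sR),c(t'\sL)\}$ a \emph{link of level $i$}.

\begin{definition}
The \emph{twisted cograph} $G_n$ has a vertex $x^a$ for every leaf $x$ and every $a\in\{0,\ldots,n\}$. We identify $x^0$ with $x$. The edges are as follows:
\begin{itemize}
\item two distinct leaves are adjacent if their longest common prefix has even length;
\item for every leaf $x$, the vertices $x^0,x^1,\ldots,x^n$ form a path, called the \emph{tail} of $x$;
\item for every link $\{x,y\}$, there is an edge $x^ny^n$.
\end{itemize}
The graph $F_n$ is obtained by omitting the edges of the third kind. For a node $t$, we write $V_t$ for the union of the tails of the leaves below $t$.
\end{definition}

To see the twist, read $\sL,\sM,\sR$ as the digits $-1,0,1$, so that the leaves become integers. The cograph follows their balanced ternary expansion. The links are the pairs $\{3^m(3a+1),3^m(3a+2)\}$, which bound the middle thirds of the ordinary ternary subdivision.

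\begin{observation}\label{obs:links}
The following statements hold.
\begin{enumerate}[(1)]
\item Every leaf belongs to at most one link.
\item If $t$ has depth $i$, then no leaf below $t$ other than $c(t)$ lies in $W_1\cup\cdots\cup W_i$.
\item For a leaf $z$, at most one link $\{x,y\}$ of level $i$ satisfies $x\leq z\leq y$. If there is one, then the $i$th letter of $z$ is not $\sM$.
\end{enumerate}
\end{observation}
\begin{proof}
The first two statements are immediate from the description of the rows. For the third, let $x=c(t\sR)$ and $y=c(t'\sL)$. The nodes $t\sR$ and $t'\sL$ are consecutive at depth $i$, so one of them is a prefix of $z$. This prefix determines the link.
\end{proof}

Our lower bound resembles the one for twisted chain graphs in~\cite{KPS20}. A balanced cut has to split many rows, and these rows yield a large triangular matrix.

\begin{lemma}\label{lem:lower}
The rank-width of $G_n$ is at least $n/13$.
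\end{lemma}
\begin{proof}
Let $k=\rw(G_n)\geq 1$ and suppose that $n>13k$. By Lemma~\ref{lem:balanced}, there is a bipartition $(X,Y)$ of cut-rank at most $k$ with at least a third of the leaves on each side.

A \emph{witness} is a pair of leaves on opposite sides whose longest common prefix $t$ is nonempty. Its \emph{scope} is the parent $p$ of $t$. For every witness, fix a leaf $z$ that is below $p$ but not below $t$. Name the two leaves of the witness $x$ and $y$ so that $y$ is on the same side as $z$, and call $x$ the \emph{pivot}.

\begin{claim}\label{cl:triangular}
Suppose that $m$ witnesses have scopes $p_1,\ldots,p_m$ and pivots $x_1,\ldots,x_m$, that all these pivots are on the same side, and that $x_a$ is not below $p_b$ whenever $a<b$. Then $m\leq k$.
\end{claim}
\begin{clproof}
Say the pivots are in $X$, and index the rows of the cut matrix by $X$. Let $y_b,z_b\in Y$ be the other two leaves associated with the $b$th witness, and let $v_b$ be the sum of their columns. The longest common prefixes of $x_b$ with $y_b$ and with $z_b$ differ in length by one, so $v_b(x_b)=1$. A leaf that is not below $p_b$ is adjacent to both or neither of $y_b,z_b$, so $v_b(x_a)=0$ for $a<b$. Hence $v_1,\ldots,v_m$ are linearly independent.
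\end{clproof}

\begin{claim}\label{cl:rows}
Every row $W_i$ with $i>3k$ meets both $X$ and $Y$.
\end{claim}
\begin{clproof}
Call a node of depth $3k$ \emph{mixed} if there are leaves of both sides below it. Suppose that more than $6k$ nodes are mixed. Choose more than $2k$ of them with distinct parents, and take a witness below each. The scopes of these witnesses are pairwise incomparable in the tree, and more than $k$ of their pivots are on the same side. This contradicts Claim~\ref{cl:triangular}.

Since $3^{3k}>18k$, fewer than a third of the leaves are below mixed nodes. Thus some node of depth $3k$ has all its leaves in $X$, and another has all its leaves in $Y$. The row $W_i$ contains leaves below both.
\end{clproof}

\begin{claim}\label{cl:splitlinks}
At most $2k$ links have their ends on opposite sides.
\end{claim}
\begin{clproof}
The two tails of a link form a path in $G_n$, and different links give disjoint paths. If the ends of the link are on opposite sides, choose an edge of this path that crosses the cut. One end of this edge is not a leaf, and so all its neighbors are on the path. With more than $2k$ such links, more than $k$ of these ends are on the same side. The corresponding edges give an identity submatrix of order more than $k$ in the cut matrix, a contradiction.
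\end{clproof}

Two consecutive elements of $W_i$ either form a link, or are equal to $c(t\sL)$ and $c(t\sR)$ for a node $t$ of depth $i-1$. By Claims~\ref{cl:rows} and~\ref{cl:splitlinks}, for more than $8k$ indices $i>3k$ there is a pair of the second kind with its elements on opposite sides. This pair is a witness whose pivot is in $W_i$ and whose scope has depth $i-2$. Keep more than $2k$ of these witnesses, with indices $i_1<i_2<\cdots$ of equal parity and with pivots $x_1,x_2,\ldots$ on the same side. Denote their scopes by $p_1,p_2,\ldots$

Join $a<b$ in an auxiliary graph if $x_a$ is below $p_b$. For $a<b$ we have $i_a\leq i_b-2=|p_b|$, so by Observation~\ref{obs:links}(2) every $b$ has at most one smaller neighbor. The auxiliary graph is therefore a forest, and it has an independent set of size more than $k$. This contradicts Claim~\ref{cl:triangular}.
\end{proof}

A class \emph{admits low rank-width colorings}~\cite{KPS20} if there are functions $N$ and $Q$ such that, for each $p$, its members have colorings with $N(p)$ colors in which any $i\leq p$ colors induce rank-width at most $Q(i)$. Unlike twisted chain graphs, twisted cographs have such colorings. The periodic coloring that~\cite{KPS20} applies to unit interval graphs works here too.

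\begin{proposition}\label{prop:lowrw}
In $F_n$, every set $V_t$ has cut-rank at most $1$, and $\rw(F_n)\leq 1$. The class $\GGG$ of twisted cographs admits low rank-width colorings.
\end{proposition}
\begin{proof}
Let $X$ be a set of the form $V_t$ or $V_{t\sL}\cup V_{t\sM}$. In $F_n$, only the leaves in $X$ can have neighbors outside $X$, and they all have the same ones. Final segments of tails also have cut-rank at most $1$. This proves the first statement.

Color $x^a$ with $a$ modulo $p+1$, and select $i\leq p$ colors. Suppose that the color of some $a\in\{0,\ldots,n\}$ is not selected. Then every component of the selected subgraph is a path or an induced subgraph of $F_n$, so the rank-width is at most $1$. Otherwise $n<i$, and $G_n$ has at most $i3^i$ vertices.
\end{proof}

\section{Symmetry in colored cographs}\label{sec:symmetry}

In this section we show that no bounded coloring of $F_n$ lets first-order logic tell siblings apart everywhere. Fix a finite set of colors, one of which is reserved for marking exactly the leaves. All constants below may depend on this set. Let $A$ be a colored graph with underlying graph $F_n$, and write $A_t=A[V_t]$.

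For an internal node $t$, the graph $A_t$ is obtained by \emph{gluing} $A_{t\sL}$, $A_{t\sM}$ and $A_{t\sR}$. If $|t|$ is odd, gluing is disjoint union. If $|t|$ is even, it also joins all leaves from different parts. Lemma~\ref{lem:composition} applies to both operations, and both are symmetric in their three arguments.

\begin{definition}
An internal node $t$ is \emph{$q$-symmetric} if $A_{t\sL}$, $A_{t\sM}$ and $A_{t\sR}$ have the same $q$-type. It is \emph{$(q,j)$-calm} if every word $tw$ with $|w|\leq j$ is a $q$-symmetric internal node. A step from $t$ to one of its children is \emph{$(q,j)$-free} if $t$ is $(q,j)$-calm and the child is $t\sM$.
\end{definition}

The main result of this section is the following.

\begin{lemma}\label{lem:branch}
For all $q$ and $j$ there is $K$ such that, for every $n$ and $A$, every node is the start of a downward path to a leaf in which all but at most $K$ steps are $(q,j)$-free.
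\end{lemma}

We first describe how types change at a symmetric node. Fix $q$. Let $P$ be the finite set of pairs consisting of a parity and the $q$-type of a colored graph with one distinguished vertex. For $u\in V_t$, let $\tp_t(u)\in P$ consist of the parity of $|t|$ and the $q$-type of $(A_t,u)$. Put
\[S(t)=\{\tp_t(u)\colon u\in V_t\}.\]
Then $t$ is $(q+1)$-symmetric if and only if $S(t\sL)=S(t\sM)=S(t\sR)$.

We define a map $f\colon P\to P$. Given a parity and the $q$-type of $(B,u)$, switch the parity, glue three copies of $B$ according to the new parity, and take the $q$-type of $u$ in the result. The $q$-type of $(B,u)$ determines that of $B$, so $f$ is well defined by Lemma~\ref{lem:composition}. The same lemma shows that if $t$ is $q$-symmetric, then
\begin{equation}\label{eq:step}
\tp_t(u)=f(\tp_{t'}(u))\qquad\text{for every child $t'$ of $t$ and every $u\in V_{t'}$.}
\end{equation}

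We use this map to construct a potential.

\begin{lemma}\label{lem:potential}
For every $q$ there are $h$ and $\ell$ such that, for every $n$ and $A$, there is a map $\Phi$ from the nodes to a linearly ordered set of size $h$ with the following properties.
\begin{enumerate}[(P1)]
\item If $t$ is $q$-symmetric, then $\Phi(t')\leq\Phi(t)$ for every child $t'$ of $t$.
\item If an internal node $t$ of depth at most $n-\ell$ is not $q$-symmetric, then $\Phi(tw)<\Phi(t)$ for some word $w$ with $|w|\leq\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $q$. All internal nodes are $0$-symmetric, so for $q=0$ a constant map works. Suppose that $h,\ell,\Phi$ are given for $q$, and let $P,S,f$ be defined as above for this $q$.

Put $N=|P|$. The sequence $P\supseteq f(P)\supseteq f^2(P)\supseteq\cdots$ is constant from $f^N(P)$ on, so $f$ permutes $f^N(P)$. Consequently,
\begin{equation}\label{eq:size}
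|f^{N+i}(U)|=|f^N(U)|\qquad\text{for all $U\subseteq P$ and $i\geq 0$.}
\end{equation}
Define
\[\pi(t)=|f^N(S(t))|\qquad\text{and}\qquad\Phi'(t)=(\Phi(t),\pi(t)),\]
and order the pairs lexicographically. We show that $\Phi'$ works for $q+1$, with $h'=hN$ and $\ell'=\ell+N+1$.

Let $t$ be $(q+1)$-symmetric, and hence $q$-symmetric. By~\eqref{eq:step} and~\eqref{eq:size},
\[\pi(t)=\bigl|f^N\bigl(S(t\sL)\cup S(t\sM)\cup S(t\sR)\bigr)\bigr|.\]
So neither $\Phi$ nor $\pi$ increases from $t$ to a child, which gives (P1).

For (P2), let $t$ have depth at most $n-\ell'$ and assume that $t$ is not $(q+1)$-symmetric. Suppose first that some node $tw$ with $|w|\leq N$ is not $q$-symmetric, and take $w$ shortest. The induction hypothesis gives $\Phi(tw)\leq\Phi(t)$ by (P1), and $\Phi(tww')<\Phi(tw)$ for some $w'$ with $|w'|\leq\ell$ by (P2). Hence $\Phi'(tww')<\Phi'(t)$.

It remains to consider the case that all nodes $tw$ with $|w|\leq N$ are $q$-symmetric. Let
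\[Z=\{tw\colon |w|=N+1\}\qquad\text{and}\qquad U=\bigcup_{z\in Z}S(z).\]
Repeated use of~\eqref{eq:step} gives $S(t)=f^{N+1}(U)$, so $\pi(t)=|f^N(U)|$ by~\eqref{eq:size}. Likewise, for every child $t'$ of $t$,
\[S(t')=\bigcup_{z\in Z\text{ below }t'}f^N(S(z)).\]
If we had $f^N(S(z))=f^N(U)$ for all $z\in Z$, then the three sets $S(t')$ would coincide and $t$ would be $(q+1)$-symmetric. Thus $f^N(S(z))\subsetneq f^N(U)$ for some $z\in Z$, which means that $\pi(z)<\pi(t)$. Moreover, $\Phi(z)\leq\Phi(t)$ by (P1) for $\Phi$. Hence $\Phi'(z)<\Phi'(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Take $h,\ell,\Phi$ from Lemma~\ref{lem:potential}. We extend the path from its current end $t$ as long as $|t|<n-j-\ell$.

If $t$ is $(q,j)$-calm, we take the free step to $t\sM$. By (P1), this does not increase $\Phi$. Otherwise, we go down to a nearest node below $t$ that is not $q$-symmetric. This takes at most $j$ steps and does not increase $\Phi$. By (P2), at most $\ell$ further steps decrease $\Phi$ strictly.

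The second case occurs at most $h-1$ times. Once $|t|\geq n-j-\ell$, we continue to an arbitrary leaf. Hence $K=h(j+\ell)$ suffices.
\end{proof}

Calm nodes are useful because a single definable edge between their children forces a large biclique.

\begin{lemma}\label{lem:biclique}
Let $t_1,t_2$ be incomparable nodes whose parents are $(q+1,j)$-calm. Let $\theta(x,y)$ have quantifier rank at most $q$, and suppose that $A\models\theta(u_1,u_2)$ for some $u_1\in V_{t_1}$ and $u_2\in V_{t_2}$. Then $\theta$ holds on all of $U_1\times U_2$ for some sets $U_1\subseteq V_{t_1}$ and $U_2\subseteq V_{t_2}$ of size at least $3^j$.
\end{lemma}
\begin{proof}
We show by induction on $i$ that if all nodes $tw$ with $|w|<i$ are $(q+1)$-symmetric, then every element of $S(t)$ equals $\tp_t(u)$ for at least $3^i$ vertices $u$. This is clear for $i=0$. For $i>0$, by~\eqref{eq:step} every element of $S(t)$ is of the form $f(\tau)$ with $\tau\in S(t\sL)=S(t\sM)=S(t\sR)$. In each child, $\tau$ is realized by at least $3^{i-1}$ vertices. By~\eqref{eq:step}, all of these realize $f(\tau)$ in $t$.

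Now let $U_a=\{u\in V_{t_a}\colon\tp_{t_a}(u)=\tp_{t_a}(u_a)\}$ for $a=1,2$. Both sets have size at least $3^j$. Applying Lemma~\ref{lem:composition} at the ancestors of $t_1$ and $t_2$, from the bottom up, shows that all pairs in $U_1\times U_2$ have the same $q$-type in $A$.
\end{proof}

\section{Sparse transductions of twisted cographs}\label{sec:sparse}

We now prove the second part of Theorem~\ref{thm:main}. The essential case is that of a single formula, without copying.

\begin{theorem}\label{thm:upper}
For every formula $\varphi(x,y)$ and every $s$ there is $k$ such that the following holds. If $G$ is a colored twisted cograph and $\varphi(G)$ is $K_{s,s}$-free, then $\rw(\varphi(G))\leq k$.
\end{theorem}

One cannot simply decompose along the sets $V_t$, because links of all deeper levels may leave $V_t$. Instead, we cut the list of leaves at the ends of the paths given by Lemma~\ref{lem:branch}. These paths mostly use the letter $\sM$, so few links cross the cuts. They mostly pass through calm nodes, so the formula cannot create much rank across the cuts either.

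\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\varphi$ is symmetric and that $G$ carries only the colors that occur in $\varphi$. Let $G_n$ be the underlying graph of $G$, and put $H=\varphi(G)$. Take $r,q,m$ from Theorem~\ref{thm:gaifman}, and let $\psi$ be an $r$-local formula of quantifier rank at most $q$ that is equivalent to $\varphi$ on $G$. We assume that $n>3r+1$, as otherwise $H$ has bounded size. All constants in this proof depend only on $\varphi$ and $s$.

Let $D$ be the set of vertices $x^a$ with $a\geq n-r$. Split $H$ into two spanning subgraphs: $H_1$ has the edges with both ends outside $D$, and $H_2$ has the remaining edges. Let $A$ be the graph $F_n$ with the colors of $G$ and with two new colors marking $D$ and the leaves.

A vertex outside $D$ is at distance more than $r$ from every vertex $x^n$. So for $u,v\notin D$, the $r$-neighborhood of $\{u,v\}$ induces the same graph in $G_n$ and in $F_n$. Therefore
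\[H_1=\theta(A),\qquad\text{where }\theta(x,y)=\psi(x,y)\wedge\neg D(x)\wedge\neg D(y).\]
By Proposition~\ref{prop:lowrw} and Corollary~\ref{cor:cuts}, there is a constant $k_1$ with
\begin{equation}\label{eq:subtrees}
\cutrk_{H_1}(V_t)\leq k_1\qquad\text{for every node $t$.}
\end{equation}

Fix $j$ with $3^j\geq s$. From now on, \emph{free} means $(q+1,j)$-free in $A$, and $K$ is the corresponding constant from Lemma~\ref{lem:branch}. Working from the root down, we assign a leaf $\lambda(t)$ below $t$ to every node $t$. If the leaf assigned to the parent of $t$ is below $t$, we keep it. Otherwise, and at the root, we take the leaf provided by Lemma~\ref{lem:branch}. In either case, at most $K$ steps of the path from $t$ to $\lambda(t)$ are not free.

For $0\leq i\leq n$, cut the ordered list of leaves immediately before each leaf $\lambda(t)$ with $|t|=i$. Let $\mathcal P_i$ be the set of nonempty intervals obtained. The \emph{halves} of a node $t$ are the sets
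\[\{x\text{ a leaf below }t\colon x<\lambda(t)\}\qquad\text{and}\qquad\{x\text{ a leaf below }t\colon x\geq\lambda(t)\}.\]
Every member of $\mathcal P_i$ is a union of at most two halves of nodes of depth $i$. For a set $I$ of leaves, let $V(I)$ be the union of their tails.

\begin{claim}\label{cl:H1}
For every $I\in\mathcal P_i$ we have $\cutrk_{H_1}(V(I))\leq(4K+4)k_1$.
\end{claim}
\begin{clproof}
It suffices to prove that $\cutrk_{H_1}(V(J))\leq(2K+2)k_1$ for every half $J$ of a node $t$. Each step of the path from $t$ to $\lambda(t)$ bypasses two children. The sets $V_{t'}$ for the bypassed children $t'$, together with $V_{\lambda(t)}$, partition $V_t$. We call them \emph{pieces}. Every piece is contained in $V(J)$ or disjoint from it.

Call a piece \emph{ordinary} if it is bypassed by a free step. At most $2K+1$ pieces are not ordinary. As $H_1$ is $K_{s,s}$-free, Lemma~\ref{lem:biclique} shows that $H_1$ has no edge between two different ordinary pieces.

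Consider the cut matrix of $V(J)$ in $H_1$. Delete the rows and columns of the vertices outside $V_t$, and those of each piece that is not ordinary. Each of these at most $2K+2$ vertex sets lies on one side of the cut. By~\eqref{eq:subtrees}, deleting it lowers the rank by at most $k_1$. The remaining matrix is zero.
\end{clproof}

\begin{claim}\label{cl:fewlinks}
For every $I\in\mathcal P_i$, at most $2K+2$ links have exactly one end in $I$.
\end{claim}
\begin{clproof}
The leaves of $I$ lie below at most two nodes of depth $i$. If a link of level at most $i$ has an end in $I$, then this end is the center of one of these nodes, by Observation~\ref{obs:links}(2). So there are at most two such links.

Now let $\{x,y\}$ with $x<y$ be a link of level $i'>i$ that has exactly one end in $I$. Then $x<\lambda(t)\leq y$ for one of the at most two leaves $\lambda(t)$ with $|t|=i$ at which $I$ was cut off. By Observation~\ref{obs:links}(3), the link is determined by $t$ and $i'$, and the $i'$th letter of $\lambda(t)$ is not $\sM$. Hence the step to depth $i'$ on the path from $t$ to $\lambda(t)$ is not free. This leaves at most $K$ values of $i'$ for each $t$.
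\end{clproof}

\begin{claim}\label{cl:H2}
For every $I\in\mathcal P_i$ we have $\cutrk_{H_2}(V(I))\leq 2m+(2r+1)(2K+2)$.
\end{claim}
\begin{clproof}
Suppose that $u\in V(I)$ and $v\notin V(I)$ are at distance at most $2r+1$ in $G_n$, and that one of them is in $D$. Every vertex of $D$ is at distance at least $n-r>2r+1$ from the leaves. So a shortest path from $u$ to $v$ avoids the leaves. It therefore runs along the two tails of a link $\{x,y\}$ with $x\in I$ and $y\notin I$, and $u$ is one of the last $2r+1$ vertices of the tail of $x$. By Claim~\ref{cl:fewlinks}, there are at most $(2r+1)(2K+2)$ such vertices $u$. Delete their rows from the cut matrix of $H_2$.

Refine the partition from Theorem~\ref{thm:gaifman}(2) according to membership in $D$. Consider a remaining entry $(u,v)$. If $u,v\notin D$, it is zero. Otherwise $u$ and $v$ are at distance more than $2r+1$, and the entry is determined by their classes. So the remaining matrix has at most $2m$ different rows.
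\end{clproof}

The adjacency matrix of $H$ is the sum of those of $H_1$ and $H_2$. By Claims~\ref{cl:H1} and~\ref{cl:H2}, there is a constant $k_2$ such that $\cutrk_H(V(I))\leq k_2$ for all $i$ and all $I\in\mathcal P_i$.

It remains to assemble a decomposition. The partition $\mathcal P_0$ has at most two parts, and $\mathcal P_n$ consists of singletons. By the choice of $\lambda$, every cut made for $\mathcal P_i$ is also made for $\mathcal P_{i+1}$. A member of $\mathcal P_i$ contains at most six leaves $\lambda(t)$ with $|t|=i+1$, so it is a union of at most seven members of $\mathcal P_{i+1}$. Hence we can split $V(H)$ recursively in two, down to single tails, using sets of cut-rank at most $7k_2$ in $H$.

Finally, we split each tail by removing $x^0,x^1,\ldots$ one at a time. The sets $\{x^a,\ldots,x^n\}$ with $a\geq 1$ have cut-rank at most $2$ in $G_n$. By Corollary~\ref{cor:cuts}, they have bounded cut-rank in $H$.
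\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\GGG$ be the class of twisted cographs. The first property is Lemma~\ref{lem:lower}. For the second, fix $s$ and a transduction with $c$ copies, and let $H$ be a $K_{s,s}$-free output on $G_n$.

Define a graph $H'$ on $V(G_n)$ by joining distinct $u,v$ if $H$ has an edge between $(u,\alpha)$ and $(v,\beta)$ for some $\alpha,\beta$. After recording $V(H)$ by $c$ additional colors, $H'$ is defined by a formula that depends only on the transduction. Let $s'$ be given by Lemma~\ref{lem:ramsey} for $s$ and $d=c^2$. If $H'$ contained $K_{s',s'}$, we could color each of its edges by a suitable pair $(\alpha,\beta)$ and obtain a $K_{s,s}$ in $H$. So $H'$ is $K_{s',s'}$-free.

By Theorems~\ref{thm:upper} and~\ref{thm:gw}, the graph $H'$ has a tree-decomposition of width bounded in terms of $s$ and the transduction. Replacing every vertex in every bag by its at most $c$ copies in $H$ gives a tree-decomposition of $H$ of bounded width.
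\end{proof}

\section{Twin-width and stable transductions}\label{sec:stable}

A class is \emph{monadically stable} if it does not transduce the class of all half-graphs. Such classes may be dense, and subdivided walls form one of them. So one might hope to repair Conjecture~\ref{conj:walls} by allowing arbitrary monadically stable classes as obstructions. We show that this fails too.

A graph has \emph{twin-width} at most $d$~\cite{BKTW22} if its partition into singletons can be merged, two parts at a time, into a single part, so that at all times each part is complete or anticomplete to all but at most $d$ other parts.

\begin{proposition}\label{prop:tww}
Every twisted cograph has twin-width at most $23$.
\end{proposition}
\begin{proof}
First, for each leaf $x$, merge $x^n,x^{n-1},\ldots,x^1$ in this order. During this phase each part has at most two exceptional parts. Afterwards, for $i=n$, every set $V_t$ with $|t|=i$ consists of two parts: its leaves and its other vertices. For $i=n-1,\ldots,0$ we restore this property by merging corresponding parts of siblings.

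In the phase for $i$, every set $V_t$ with $|t|=i$ consists of at most six parts. Parts in different such sets are complete or anticomplete to each other, unless a link joins the two sets. A link of level greater than $i$ can only join the sets of consecutive nodes. By Observation~\ref{obs:links}, at most one link of level at most $i$ has an end in $V_t$. So links join $V_t$ to at most three other such sets, and each part has at most $5+3\cdot 6=23$ exceptional parts. At the end we merge the last two parts.
\end{proof}

We combine this with two known results. The first uses that weakly sparse classes of bounded twin-width have bounded expansion~\cite{BGKTW22}.

\begin{theorem}[Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT22}]\label{thm:stabletww}
Every monadically stable class of bounded twin-width can be transduced from a class of bounded expansion.
\end{theorem}

\begin{theorem}[Gajarsk\'y et al.~\cite{GKN20}]\label{thm:sbe}
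If $\DDD$ can be transduced from a class of bounded expansion, then there is a class $\DDD'$ of bounded expansion such that $\DDD$ and $\DDD'$ transduce each other.
\end{theorem}

\begin{corollary}
Every monadically stable class that can be transduced from $\GGG$ has bounded clique-width.
\end{corollary}
\begin{proof}
Let $\DDD$ be such a class. Transductions preserve bounded twin-width~\cite{BKTW22}, so $\DDD$ has bounded twin-width by Proposition~\ref{prop:tww}. Theorems~\ref{thm:stabletww} and~\ref{thm:sbe} give a class $\DDD'$ of bounded expansion such that $\DDD$ and $\DDD'$ transduce each other. The class $\DDD'$ is weakly sparse and can be transduced from $\GGG$. By Theorem~\ref{thm:main} it has bounded tree-width, and hence bounded clique-width. It follows that $\DDD$ has bounded clique-width.
\end{proof}

\section{Conclusions}\label{sec:conc}

We showed that unbounded clique-width need not be visible in any weakly sparse or monadically stable first-order transduction. This already happens for a class that has bounded twin-width and admits low rank-width colorings.

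Twisted cographs are not a counterexample to Seese's conjecture. The leaf sets of the nodes are the strong modules of the cograph, and Campbell and K\"ohler~\cite{CK25} showed that an MSO transduction can construct the tree of such a laminar family. This tree, together with the tails and links, is a graph of bounded degree from which MSO recovers $G_n$, so its tree-width is unbounded. What our result excludes is a proof of Seese's conjecture that first obtains a sparse class of unbounded tree-width by a first-order transduction.

Two questions remain. First, does Conjecture~\ref{conj:walls} hold for first-order logic with modular counting? The proof of Lemma~\ref{lem:potential} uses that the $(q+1)$-type of a graph is determined by the set of $q$-types of its vertices, and this fails once multiplicities can be counted. Second, is there an explicit family of obstructions, necessarily including unstable classes, that characterizes bounded clique-width under first-order transductions? Classes admitting low rank-width colorings seem a natural place to begin.

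\end{document}
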